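\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\PIdeg}{PIdeg}
\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb Z}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\be{\mathbf e}
\newcommand\bu{\mathbf u}
\newcommand\bw{\mathbf w}
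\newcommand\one{\mathbf 1}
\newcommand\mff{\mathfrak f}
\newcommand\fm{\mathfrak m}

\begin{document}

\title{Regular and Gorenstein centers of skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Gaddis, Won, and Zhang determined which PI skew polynomial
rings in at most four variables have a regular or a Gorenstein
center. We give a short proof of their theorem that needs no
noncommutative invariant theory, no Smith normal forms, and no
localization at primes. It rests on one identity in an exterior
algebra, and it gives explicit criteria in any number of variables.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In \cite{CGWZ}, Chan, Gaddis, Won, and Zhang studied the center of a
PI skew polynomial ring as the ring of invariants of its ozone group.
Their main result decides, from the parameters of a ring in at most
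four variables, whether the center is regular and whether it is
Gorenstein. Ozone groups have since been studied for other
Artin--Schelter regular algebras \cite{CGWZ2} and for quantum cluster
algebras \cite{WY}, and there is a Poisson analogue \cite{CGWZ3}, but
we know of no second proof of this result. The aim of this paper is
to give a simpler one.

We keep the setting of \cite{CGWZ}, and assume the following
throughout.

\begin{hypothesis}\label{hyp}
Let $\kk$ be a field of characteristic zero and let $\xi\in\kk$ be a
primitive $\ell$th root of unity, where $\ell>1$. Let $B=(b_{ij})$ be
a skew-symmetric $n\times n$ integer matrix such that $\ell$ and the
entries of $B$ have greatest common divisor $1$. Put
$p_{ij}=\xi^{b_{ij}}$ and
\[
S=\kk\langle x_1,\dots,x_n\rangle/(x_jx_i-p_{ij}x_ix_j),
\]
and write $Z$ for the center of $S$.
\end{hypothesis}

\subsection{Regular and Gorenstein centers}
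For $n\le 4$, set
\[
v_i=\gcd(\ell,\{b_{jk}\mid j,k\ne i\}),\qquad
\rho=\begin{cases}\ell & n\le 3,\\ \gcd(\ell,\pf(B)) & n=4,\end{cases}
\]
where $\pf$ is the Pfaffian. Here is the theorem to be proved.

\begin{theorem}[{\cite[Theorems 0.7 and 0.13]{CGWZ}}]\label{main}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item If $n=2$, then $Z=\kk[x_1^\ell,x_2^\ell]$, which is regular and
Gorenstein.
\item If $n=3$, then $Z$ is regular if and only if $p_{12}$, $p_{13}$,
$p_{23}$ have pairwise coprime orders. It is Gorenstein if and only if
\[B(v_1,v_2,v_3)^T\equiv0\pmod\ell.\]
\item If $n=4$, put $q_{ij}=\omega^{\gcd(b_{ij},\rho)}$ for a
primitive $\rho$th root of unity $\omega$. Then $Z$ is regular if and
only if the $q_{ij}$ with $i<j$ have pairwise coprime orders. It is
Gorenstein if and only if
\[\frac{\ell}{\rho}\,B(v_1,v_2,v_3,v_4)^T\equiv0\pmod\ell.\]
\end{enumerate}
\end{theorem}

It is easiest to treat all $n$ at once. As in \cite{CGWZ}, let
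$\mff_i$ be the greatest common divisor of the exponents of $x_i$ in
the central monomials of $S$. For a subset $I\subseteq\{1,\dots,n\}$
of even size, let $B_I$ be the corresponding principal submatrix and
put
\[
P_I=\pf(B_I)/\ell^{|I|/2}\in\QQ,\qquad P_\emptyset=1.
\]
Let $d$ be the least common denominator of all the $P_I$, and let
$d_i$ be that of the $P_I$ with $i\notin I$.

\begin{theorem}\label{alln}
Assume Hypothesis~\ref{hyp}, with $n$ arbitrary.
\begin{enumerate}
\item $\mff_i=d/d_i$ for all $i$.
\item $Z$ is regular if and only if $\ell$ divides $b_{ij}\mff_j$ for
all $i,j$.
\item $Z$ is Gorenstein if and only if $\ell$ divides
$\sum_j b_{ij}\mff_j$ for all $i$.
\end{enumerate}
\end{theorem}

Part (1) supplies the formula for $\mff_i$ that is asked for in the
introduction of \cite{CGWZ}. We have not found it in the literature.

\subsection{Earlier work}
Parts (2) and (3) of Theorem~\ref{alln} are contained in
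\cite[Theorems 0.6 and 0.11]{CGWZ}. There they are deduced from the
noncommutative Shephard--Todd--Chevalley theorem \cite{KKZ3} and a
noncommutative Watanabe theorem \cite{KKZ2}, after an analysis of the
reflections in the ozone group. To reach Theorem~\ref{main}, those
authors then localize at each prime dividing $\ell$, compute Smith
normal forms separately for $n=3$ and $n=4$, compare valuations, and
globalize. Here the two invariant-theoretic theorems are replaced by
one paragraph each about monomials, and the local computations by
Lemma~\ref{key}.

The tools we use are old. Testing the Gorenstein property of a
simplicial semigroup ring on the maximal elements of a finite set of
exponents is a standard method \cite{RG}, and part (3) can also be
read from Stanley's criterion for normal semigroup rings \cite{St}.
The exponential in Section~\ref{secf} is a pure spinor, and the
operators in the proof of Lemma~\ref{key} are the Clifford operators
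that annihilate it \cite{Ch}. The same exponential appears in
Elliott's work on the $K$-theory of noncommutative tori \cite{El}.

Sections~\ref{secpre}--\ref{secgor} contain the whole proof of
Theorems~\ref{main} and~\ref{alln}, and they do not use the
characteristic of $\kk$. Section~\ref{secoz} is a supplement, which
recovers the remaining theorems in the introduction of \cite{CGWZ} by
the same method. Section~\ref{secq} contains an example and some
comments. No result of \cite{CGWZ} is assumed.

\section{Preliminaries}\label{secpre}

We order $\ZZ^n$ componentwise and write $\be_1,\dots,\be_n$ for its
standard basis. Put $\one=(1,\dots,1)^T$,
$\mff=(\mff_1,\dots,\mff_n)^T$, and
\[K=\{\bu\in\ZZ^n\mid B\bu\equiv0\pmod\ell\}\supseteq\ell\ZZ^n.\]
The monomials $x^\bu=x_1^{u_1}\cdots x_n^{u_n}$ with $\bu\in\NN^n$
form a basis of $S$, and $x^\bu x^\bw$ is a nonzero scalar multiple
of $x^{\bu+\bw}$. The next observation is well known.

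\begin{lemma}\label{basis}
The $x^\bu$ with $\bu\in K\cap\NN^n$ form a basis of $Z$, and the
$i$th coordinate projection maps $K$ onto $\mff_i\ZZ$. In particular,
$\mff_i\mid\ell$.
\end{lemma}

\begin{proof}
The first claim follows from $x^\bu x_i=\xi^{(B\bu)_i}x_ix^\bu$. The
second follows because $K$ contains $\ell\one$ and so is generated by
$K\cap\NN^n$.
\end{proof}

We need two textbook facts about a finitely generated connected
graded commutative algebra $R$ with graded maximal ideal $\fm$; see
\cite[Chapters 2 and 3]{BH}. If $R$ is regular, then
$\dim_\kk\fm/\fm^2=\dim R$. If $R$ is a free module of finite rank
over a graded polynomial subring $\kk[z_1,\dots,z_n]$, then $R$ is
Gorenstein if and only if $R/(z_1,\dots,z_n)$ has a one-dimensional
socle.

\section{Pfaffians and central monomials}\label{secf}

Let $\Lambda$ be the exterior algebra over $\ZZ$ on $y_1,\dots,y_n$,
with its usual basis $\{y_I\}$. Let $\partial_i$ be the odd
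derivation with $\partial_i(y_j)=\delta_{ij}$. In $\Lambda\otimes\QQ$,
define
\[
\theta=\frac1\ell\sum_{i<j}b_{ij}y_iy_j,\qquad
\sigma=d\exp(\theta)=\sum_{|I|\text{ even}}d\,P_I\,y_I.
\]
The last equality is the exterior algebra definition of the Pfaffian.
By the choice of $d$, and since $P_\emptyset=1$, the coefficients of
$\sigma$ are integers with greatest common divisor $1$.

\begin{lemma}\label{key}
$K=\{(\tau(y_1\sigma),\dots,\tau(y_n\sigma))^T\mid
\tau\in\Hom_\ZZ(\Lambda,\ZZ)\}$.
\end{lemma}

\begin{proof}
Since $\theta$ is even, the chain rule gives
\[
\partial_i\sigma=(\partial_i\theta)\,\sigma
=\frac1\ell\sum_jb_{ij}y_j\sigma.
\]
Thus $\sum_jb_{ij}\tau(y_j\sigma)=\ell\,\tau(\partial_i\sigma)
\in\ell\ZZ$ for every $\tau$, which proves $\supseteq$.

Conversely, let $\bu\in K$ and put $\partial=\sum_iu_i\partial_i$.
The linear form $a=\partial\theta=-\frac1\ell\sum_j(B\bu)_jy_j$ has
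integer coefficients, so $D(z)=\partial z-az$ defines an additive map
$\Lambda\to\Lambda$. As $\partial\sigma=a\sigma$, we have
\[
D(y_i\sigma)=u_i\sigma-y_ia\sigma-ay_i\sigma=u_i\sigma.
\]
Choose $\tau_0\in\Hom_\ZZ(\Lambda,\ZZ)$ with $\tau_0(\sigma)=1$. Then
$\tau=\tau_0D$ satisfies $\tau(y_i\sigma)=u_i$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alln}(1)]
By Lemmas~\ref{basis} and~\ref{key}, $\mff_i$ is the greatest common
divisor of the coefficients of $y_i\sigma$, that is, of the $dP_I$
with $i\notin I$. This equals $d/d_i$, because the integers $d_iP_I$
with $i\notin I$ have greatest common divisor $1$.
\end{proof}

\begin{corollary}\label{low}
If $n\le4$, then $\mff_i=\ell v_i/\rho$.
\end{corollary}

\begin{proof}
An even subset avoiding $i$ has at most two elements, so
$d_i=\ell/v_i$. The fractions $b_{jk}/\ell$ have least common
denominator $\ell$, so $d=\ell$ if $n\le3$. If $n=4$, then $d$ is the
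least positive multiple of $\ell$ for which $d\pf(B)/\ell^2$ is an
integer. In both cases $d=\ell^2/\rho$.
\end{proof}

\section{Regular center}\label{secreg}

Let $g_i=\ell/\gcd(\ell,b_{1i},\dots,b_{ni})$. This is the least
positive integer for which $x_i^{g_i}$ is central.

\begin{proof}[Proof of Theorem~\ref{alln}(2)]
The divisibility condition says that every $x_j^{\mff_j}$ is central.
If it holds, then $Z=\kk[x_1^{\mff_1},\dots,x_n^{\mff_n}]$ by the
definition of the $\mff_j$, and $Z$ is regular.

Conversely, suppose that $Z$ is regular, with graded maximal ideal
$\fm$. As $Z$ is finite over $\kk[x_1^\ell,\dots,x_n^\ell]$, we have
$\dim_\kk\fm/\fm^2=n$. None of the $n$ monomials $x_j^{g_j}$ is a
product of two nonconstant central monomials. They therefore form a
basis of $\fm/\fm^2$, and so they generate $Z$. Hence $\mff_j=g_j$,
and $x_j^{\mff_j}$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, regularity]
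If $n=2$, then $\mff_1=\mff_2=\ell$ by Corollary~\ref{low}, which
gives (1). Let $n$ be $3$ or $4$. For a pair $E=\{j<k\}$, write
$b_E=b_{jk}$ and $o_E=\rho/\gcd(\rho,b_E)$. Then $o_E$ is the order
of $p_{jk}$ if $n=3$, and of $q_{jk}$ if $n=4$.

By Theorem~\ref{alln}(2) and Corollary~\ref{low}, $Z$ is regular if
and only if $\rho\mid v_ib_{im}$ for all $i,m$. Since $\rho\mid\ell$,
this says that $\rho\mid b_{jk}b_{im}$ whenever $i\notin\{j,k\}$. In
other words, $\rho\mid b_Eb_{E'}$ for all distinct pairs $E,E'$, or
equivalently
\[o_E\mid b_{E'}\quad\text{for all }E\ne E'.\]
If this holds and $E\neq E'$, then $\gcd(o_E,o_{E'})$ divides $\ell$
and every entry of $B$, so it is $1$. Conversely, if $o_E$ and
$o_{E'}$ are coprime, then $o_E$ divides $\rho/o_{E'}$, which divides
$b_{E'}$.
\end{proof}

\section{Gorenstein center}\label{secgor}

\begin{proof}[Proof of Theorem~\ref{alln}(3)]
Let $Q=K\cap\{0,\dots,\ell-1\}^n$. The monomials $x^\bu$ with
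$\bu\in Q$ form a basis of $Z$ over $\kk[x_1^\ell,\dots,x_n^\ell]$,
and hence a $\kk$-basis of $\overline Z=Z/(x_1^\ell,\dots,x_n^\ell)$.
For $\bu,\bw\in Q$, the product $x^\bu x^\bw$ is nonzero in
$\overline Z$ exactly when $\bu+\bw\in Q$. Moreover, if
$\bu\le\bu'$ in $Q$, then $\bu'-\bu\in Q$. So the socle of
$\overline Z$, which is $\ZZ^n$-graded, is spanned by the $x^\bu$
with $\bu$ maximal in $Q$. Thus $Z$ is Gorenstein if and only if the
finite poset $Q$ has a greatest element.

By Lemma~\ref{basis}, the largest $i$th coordinate occurring in $Q$
is $\ell-\mff_i$. Hence $Q$ has a greatest element if and only if
$\ell\one-\mff\in Q$, that is, if and only if $\mff\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, the Gorenstein property]
Substitute $\mff_j=\ell v_j/\rho$ into Theorem~\ref{alln}(3).
\end{proof}

This completes the proofs of Theorems~\ref{main} and~\ref{alln}.

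\section{Reflections and Auslander's Theorem}\label{secoz}

We now recover the statements of \cite{CGWZ} that involve the ozone
group. This is the group $O$ generated by the automorphisms
$\phi_i\colon x_j\mapsto p_{ij}x_j$, and $\phi_i$ has order $g_i$. A
diagonal automorphism $\diag(a_i)$ of a skew polynomial ring has trace
series $\prod_i(1-a_it^{\deg x_i})^{-1}$. So its homological
determinant $\hdet$ is $\prod_ia_i$ \cite[Lemma 2.6]{JZ}, and, if it
has finite order, it is a reflection, in either the classical or the
noncommutative sense, when exactly one $a_i$ differs from $1$. Let
$H\subseteq O$ be the subgroup generated by reflections.

For a coset $c\in\ZZ^n/K$, let $S_c$ be the span of the $x^\bu$ with
$\bu\in c\cap\NN^n$. These are the eigenspaces of $O$. Let $r(c)$ be
the vector whose $i$th entry is the remainder of $u_i$ modulo
$\mff_i$, for any $\bu\in c$.

\begin{lemma}\label{dict}
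Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item $O\cong\ZZ^n/K$ and $H=\{\diag(a_i)\mid a_i^{\mff_i}=1
\text{ for all }i\}$. Thus $|H|=\prod_i\mff_i$, and $S^H$ is the skew
polynomial ring on the $x_i^{\mff_i}$.
\item $r(c)$ is the componentwise minimum of $c\cap\NN^n$. Thus $S_c$
is generated over $Z$ by one monomial if and only if $r(c)\in c$, and
that monomial is then $x^{r(c)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $\bu\mapsto\prod_i\phi_i^{u_i}$ has kernel $K$. Diagonal
automorphisms fixing $Z$ correspond to characters of $\ZZ^n/K$, so by
counting they all lie in $O$. The automorphism that multiplies $x_i$
by $a$ and fixes the other generators fixes $Z$ exactly when
$a^{\mff_i}=1$. This equation has $\mff_i$ solutions in $\kk$, as
$\mff_i\mid\ell$.

(2) The $i$th coordinates of the elements of $c$ fill a residue class
modulo $\mff_i$. The other coordinates can be made nonnegative by
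adding multiples of the $\ell\be_j$.
\end{proof}

\begin{theorem}[{\cite[Theorem 0.6]{CGWZ}}]\label{reglist}
The following are equivalent.
\begin{enumerate}
\item $Z$ is regular.
\item $Z=\kk[x_1^{w_1},\dots,x_n^{w_n}]$ for some $w_i\ge1$.
\item $Z=\kk[x_1^{\mff_1},\dots,x_n^{\mff_n}]$.
\item $S$ is free over $Z$.
\item $O=H$.
\item $|O|=\prod_ig_i$.
\item $|O|=\prod_i\mff_i$.
\item $O\cong\prod_i\langle\phi_i\rangle$.
\item Every $x_i^{\mff_i}$ is central.
\end{enumerate}
In this case the eigenspaces of $O$ for the characters $\hdet^{-1}$
and $\hdet$ are freely generated over $Z$ by $\prod_ix_i^{\mff_i-1}$
and $\prod_{\mff_i>1}x_i$, respectively. That is, these monomials are
the Jacobian and the reflection arrangement of the action.
\end{theorem}

\begin{proof}
Section~\ref{secreg} shows that (1), (2), (3), and (9) are all
equivalent to $\mff_i=g_i$ for all $i$. So is equality in either of
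the inclusions
\[\textstyle\bigoplus_ig_i\ZZ\subseteq K\subseteq\bigoplus_i\mff_i\ZZ.\]
By Lemma~\ref{dict}(1), conditions (6) and (8) express equality on
the left, and (5) and (7) equality on the right. Clearly (3) implies
(4). If (4) holds, then each summand $S_c$ is $\ZZ^n$-graded and
projective, so it is free on a set of monomials. Any two monomials of
$S_c$ are linearly dependent over $Z$, so this set has one element,
and $r(c)\in c$. For $c=\mff_i\be_i+K$ we have $r(c)=0$, and (9)
follows. For the last assertion, apply Lemma~\ref{dict}(2) to
$c=\mp\one+K$.
\end{proof}

\begin{corollary}[{\cite[Theorem 0.9]{CGWZ}}]
If the orders $o(p_{ij})$ with $i<j$ are pairwise coprime, then $Z$
is regular, $\mff_i=\prod_jo(p_{ij})$, and $|O|=\ell^2$.
\end{corollary}

\begin{proof}
If $\bu\in K$, then $\prod_jp_{ij}^{u_j}=1$ for all $i$, and
coprimality forces each factor to be $1$. Hence
$\mff_i=g_i=\prod_jo(p_{ij})$. Now use Theorem~\ref{reglist} and
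$\ell=\prod_{i<j}o(p_{ij})$.
\end{proof}

\begin{theorem}[{\cite[Theorems 0.11 and 0.10]{CGWZ}}]\label{gorlist}
Within each part, the four conditions are equivalent.
\begin{enumerate}
\item $Z$ is Gorenstein; $O/H$ acts on $S^H$ with trivial $\hdet$;
$\prod_jp_{ij}^{\mff_j}=1$ for all $i$; $x^{\mff}\in Z$.
\item $S$ is Calabi--Yau; $O$ acts on $S$ with trivial $\hdet$;
$\prod_jp_{ij}=1$ for all $i$; $x_1\cdots x_n\in Z$.
\end{enumerate}
Moreover, $S$ is Calabi--Yau if and only if $Z$ is Gorenstein and
$\mff=\one$.
\end{theorem}

\begin{proof}
By Theorem~\ref{alln}(3) and Lemma~\ref{dict}(1), each condition in
(1) says that $\mff\in K$. Up to inversion, the Nakayama automorphism
of $S$ is $x_i\mapsto(\prod_jp_{ij})x_i$ \cite[Proposition 4.1]{LWW}.
So each condition in (2) says that $\one\in K$, and this forces
$\mff=\one$.
\end{proof}

\begin{theorem}[{\cite[Theorem 0.4]{CGWZ}}]\label{aus}
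The following are equivalent.
\begin{enumerate}
\item The Auslander map $S\#O\to\End_Z(S)$ is bijective.
\item The pertinency
$n-\GKdim\bigl((S\#O)/(\sum_{\phi\in O}\phi)\bigr)$ is at least $2$.
\item $O$ contains no reflection.
\item No proper Artin--Schelter regular graded subalgebra of $S$
contains $Z$.
\item $\mff=\one$.
\item Each $x_i$ has exponent $1$ in some central monomial.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (3), (5), and (6) are equivalent by Lemmas~\ref{basis}
and~\ref{dict}(1). Note that (5) holds if and only if $r(c)=0$ for
all $c$. Let $\pi_c\in\kk O$ be the idempotent that projects $S$ onto
$S_c$, so that $S\#O=\bigoplus_cS\pi_c$.

(1) $\Leftrightarrow$ (5): The Auslander map is the direct sum of the
maps $S\to\Hom_Z(S_c,S)$ given by left multiplication. Inverting the
central monomials turns $S$ into an algebra $T$ with basis
$\{x^\bw\}_{\bw\in\ZZ^n}$, and $S_c$ into a free module of rank one
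generated by a unit of $T$. So
$\Hom_Z(S_c,S)=\{t\in T\mid tS_c\subseteq S\}$. By
Lemma~\ref{dict}(2), this is the span of the $x^\bw$ with
$\bw\ge-r(c)$, which equals $S$ exactly when $r(c)=0$.

(2) $\Leftrightarrow$ (5): We have $\sum_\phi\phi=|O|\pi_K$ and
$\pi_Kx^\bu=x^\bu\pi_{-\bu+K}$. So the quotient in (2) is
$\bigoplus_cS/SS_c$ as a graded left $S$-module. The monomial
quotient $S/SS_c$ has dimension at most $n-2$ exactly when no $x_i$
divides every monomial of $S_c$, that is, when $r(c)=0$.

(4) $\Rightarrow$ (5): Apply (4) to $S^H$.

(1) $\Rightarrow$ (4): A noetherian Artin--Schelter regular algebra
is free over any graded subalgebra of finite global dimension over
which it is finite on both sides \cite[Lemma 1.10(b)]{KKZ1}. If $R$
violates (4), a homogeneous basis of $S$ over $R$ has an element of
positive degree. Sending it to $1$, and the other basis elements to
$0$, gives an element of $\End_Z(S)$ of negative degree. This
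contradicts (1).
\end{proof}

\begin{corollary}[{\cite[Theorem 0.5]{CGWZ}}]
The Auslander map is never bijective for $n=2$. For $n=3$, it is
bijective if and only if $\gcd(b_{ij},\ell)=1$ for all $i\neq j$. For
$n=4$, it is bijective if and only if $\ell\mid\pf(B)$ and no integer
multiple of a column of $B$ has exactly one nonzero entry modulo
$\ell$.
\end{corollary}

\begin{proof}
By Corollary~\ref{low}, $\mff=\one$ if and only if $\rho=\ell$ and
all $v_i=1$. This settles $n\le3$. For $n=4$, the condition on
columns says that no power of any $\phi_j$ is a reflection, so it is
necessary. It remains to see that it fails if some $v_i>1$. In that
case $(\ell/v_i)B$ is nonzero modulo $\ell$ but vanishes outside row
and column $i$, so some column $j\ne i$ has exactly one nonzero entry.
\end{proof}

\section{Questions and comments}\label{secq}

The classification for $n\ge5$ was left open in
\cite[Section 6]{CGWZ}. Theorem~\ref{alln} gives it in terms of
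Pfaffians, as the following familiar family illustrates.

\begin{example}
Let $b_{ij}=1$ for all $i<j$. Every $\pf(B_I)$ is $1$, so
$d=\ell^{\lfloor n/2\rfloor}$ and $d_i=\ell^{\lfloor(n-1)/2\rfloor}$.
If $n$ is even, then $\mff=\ell\one$ and $Z$ is regular. If $n$ is
odd, then $\mff=\one$ and $Z$ is not regular. In that case, since the
$i$th row of $B$ has sum $n+1-2i$, the center is Gorenstein exactly
when $\ell=2$.
\end{example}

\begin{remark}
Goodearl asked how the PI degree is related to the parameters and to
the other invariants of $S$ \cite[Question 6.1(3)]{CGWZ}. By
\cite[Proposition 7.1]{DP}, its square is the size $[\ZZ^n:K]$ of the
image of $B$ modulo $\ell$. This index and $d$ are unchanged by an
integral change of basis, so to compare them we may take $\theta$ in
the skew normal form $\sum_k(s_k/m_k)y_{2k-1}y_{2k}$, with the
fractions in lowest terms. Then $[\ZZ^n:K]=\prod_km_k^2$. Also
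$d=\prod_km_k$, since the coefficients of
$\prod_k(m_k+s_ky_{2k-1}y_{2k})$ have no common factor. Applying this
to $S$ and to $S/(x_i)$ gives
\[\PIdeg S=d,\qquad \mff_i=\frac{\PIdeg S}{\PIdeg S/(x_i)}.\]
The first equality is an algebraic counterpart of Elliott's formula
for the range of the trace on a noncommutative torus \cite{El}.
\end{remark}

We have not addressed \cite[Question 6.1(1)]{CGWZ}, which can now be
put as follows.

\begin{question}
Is there a simple condition on the Pfaffians $P_I$ that decides
whether $Z$ is a complete intersection?
\end{question}

\end{document}
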